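\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\uc}{\mathbb S^1}
\newcommand{\Cl}{\CC l}
\newcommand{\wH}{\hat{\mathcal H}}
\newcommand{\wK}{\widehat{\mathcal K}}
\newcommand{\wU}{\widehat{\mathrm U}}
\newcommand{\wRBr}{\widehat{\mathrm{BrR}}}
\newcommand{\HR}{\check{H}R}
\newcommand{\InvK}{\mathsf{Inv}\,\hat{\mathfrak K}}
\newcommand{\sD}{\mathsf D}
\newcommand{\Ga}{\Gamma}
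\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cl}{cl}

\title{Real graded Brauer groups through \v Cech cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Moutuou's cohomological classification of Real graded Dixmier-Douady bundles over a locally compact groupoid $\cG$ with involution. A bundle is sent to the \v Cech cocycle that obstructs lifting its action to unitaries, and every cocycle is realised by an explicit regular representation. Generalised morphisms and central extensions are not needed. The formula for $\wRBr_\ast(\cG)$ is obtained as stated. The formula for $\wRBr(\cG)$ holds as a bijection but not, in general, as a direct sum of groups. We find the missing term in the group law and determine exactly when it vanishes.
\end{abstract}

\maketitle

\section*{Introduction}

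Bundles of elementary $C^\ast$-algebras were first classified by Dixmier and Douady~\cite{DD}, by means of the obstruction to lifting their transition functions to unitaries. A grading contributes further invariants in degrees $0$ and $1$~\cite{DK,Parker}. For bundles acted upon by a groupoid, the classification came in two stages. Kumjian, Muhly, Renault and Williams~\cite{KMRW} identified the Brauer group with a group of central extensions of Morita equivalent groupoids, and Tu~\cite{Tu06} identified the latter with a \v Cech cohomology group. The graded theory in~\cite{Tu09} and its variant with conjugate-linear symmetries in~\cite[\S2]{Kubota} build on the same ideas.

Moutuou~\cite{Mou} took up the case of a groupoid $\cG$ with involution. With the abbreviation
\[
\sD(\cG):=\HR^1(\cG_\bullet,\ZZ_2)\ltimes \HR^2(\cG_\bullet,\uc),
\]
his main result~\cite[Theorem 9.1]{Mou} asserts that
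\begin{align}
\wRBr(\cG)&\cong \HR^0(\cG_\bullet,\InvK)\oplus \sD(\cG),\label{eq:first}\\
\wRBr_\ast(\cG)&\cong \HR^0(\cG_\bullet,\ZZ_8)\oplus \sD(\cG).\label{eq:second}
\end{align}
The substance of both formulae is the computation of the group $\wRBr_0(\cG)$ of bundles of type $0$. It is carried out there through three isomorphisms
\[
\wRBr_0(\cG)\cong \mathrm{Hom}_{\mathfrak{RG}}(\cG,\widehat{\mathrm{PU}}(\wH))_{st}\cong \widehat{\mathrm{ExtR}}(\cG,\uc)\cong \sD(\cG).
\]
The first requires a theory of generalised classifying morphisms. The second relies on~\cite[\S2.6]{TXL} and on the triviality theorem of~\cite{DD} for fields of Hilbert spaces. The third is a theorem of the companion paper~\cite{MouCoh}.

In this paper we go directly from the first group to the last. We attach a cocycle to each bundle of type $0$, and show that its class is additive, vanishes exactly on Morita trivial bundles, and takes every value. Morita invariance, injectivity and the existence of inverses then follow formally, so there is no inverse map to be shown well defined or additive. To realise a cocycle we write down its regular representation on the cover itself, where the verification is one line of the cocycle identity. The involution is dealt with by taking real and imaginary parts of sections. Beyond the definitions and routine facts about bundles and Haar systems, the proof uses only the periodicity of Clifford algebras.

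One correction is unavoidable: \emph{as an isomorphism of groups, \eqref{eq:first} is false}. Whatever group is put in place of $\InvK$, it contradicts two examples computed in~\cite{Mou}, the point and a pair of exchanged points (Proposition~\ref{pro:counter}). We prove that the two sides of~\eqref{eq:first} are in bijection, and that the bijection becomes a group isomorphism when one explicit term is added to the group law. Formula~\eqref{eq:second} is proved as it stands, the type of a bundle being part of the data as in~\cite{MouTw}. No hypothesis on $\cG$ is added.

The overall plan is that of~\cite{DD}. Twisted regular representations serve the same purpose in~\cite{KMRW,TXL,Mou}, where they are built on a central extension; for spaces, a construction starting from a cocycle is given in~\cite{RT}. The device in Lemma~\ref{lem:frame} comes from Mingo and Phillips' proof of Kasparov's stabilisation theorem~\cite{MP}. Our contribution is to run these arguments on Real \v Cech cochains, which removes the intermediate theories. That parity need not split off goes back to Wall~\cite{Wall}, and was shown for finite-dimensional algebra bundles over connected Real spaces by Karoubi and Weibel~\cite[\S3]{KW}. A different model of twistings, super $2$-line bundles over Lie groupoids, is classified by three analogous invariants in~\cite{LOW}.

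\medskip
{\bf General plan.} Sections~\ref{sec:cocycles} and~\ref{sec:bundles} fix the definitions. In Section~\ref{sec:class} we attach a class to a bundle of type $0$, and in Section~\ref{sec:construction} we construct a bundle with a given class. Section~\ref{sec:main} deduces the main theorem. Section~\ref{sec:examples} contains the counterexample to~\eqref{eq:first} and the cases of groups and of trivial involutions.

\medskip
{\bf Preliminaries and conventions.} Involutions are written $\tau$ or $z\mapsto\bar z$. A map is \emph{Real} if it commutes with them, and a set is \emph{invariant} if it is stable under $\tau$. The involution is complex conjugation on $\uc$ and is trivial on $\ZZ_m$. We abbreviate ``Real graded'' to ``Rg''; Real structures are conjugate-linear and preserve degrees. For a section $\xi$ of a Real bundle put $\bar\xi(z):=\overline{\xi(\bar z)}$. Then $\xi$ is a linear combination of the Real sections $\xi+\bar\xi$ and $i(\xi-\bar\xi)$.

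As in~\cite{Mou}, a \emph{Real groupoid} is a locally compact second-countable Hausdorff groupoid $\cG\rightrightarrows X$ with an involutive automorphism and a Haar system $(\mu^x)$ preserved by it. Hilbert spaces are separable.

Let $\wH:=\ell^2\otimes\CC^2$ with coordinatewise conjugation, and put
\[
\epsilon:=1\otimes\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad F:=1\otimes\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
We grade $\wH$ by $\epsilon$, so that $F$ is a Real odd unitary with $F^2=1$. The group $\wU$ of homogeneous unitaries of $\wH$ carries the strong topology, which coincides on it with the weak topology. Let $\wK_0:=\cK(\wH)$ and $\wK_p:=\wK_0\hat\otimes\Cl_p$, where $\Cl_p$ is the Clifford algebra on $p$ anticommuting Real odd self-adjoint unitaries. Periodicity~\cite{ABS} says that $\Cl_8\cong\cK(\CC^8\oplus\CC^8)$ as Rg algebras, the two summands being even and odd. Hence $\wK_p$ depends only on $p\in\ZZ_8$, and $\wK_p\hat\otimes\wK_q\cong\wK_{p+q}$.

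\section{Real covers and Real cocycles}\label{sec:cocycles}

In this section we spell out Real \v Cech cohomology in the three degrees that we need.

A \emph{Real cover} of a Real space $Z$ is an open cover $(U_i)_{i\in I}$ with an involution on $I$ such that $\tau(U_i)=U_{\bar i}$. We identify it with the Real map $Y=\coprod_iU_i\to Z$. Refinement maps are required to be Real. The cover is \emph{invariant} if $\bar i=i$ for all $i$.

The definitions in~\cite{Mou,MouCoh} allow all Real covers, whereas the formula for trivial involutions in~\cite[Corollary 9.2]{Mou} requires invariant ones. The two choices give different cohomology groups, already for a point. Our argument is the same for both. So \emph{we fix either convention, all Real covers or invariant covers only}, and simply speak of covers. Both classes admit common refinements and are preserved by the following operations.
\begin{itemize}
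\item \emph{Cutting.} Replace $Y$ by $\coprod_kO_k$, where the $O_k$ are invariant open sets covering $Y$.
\item \emph{Shrinking}, for $Z=X$. By paracompactness, choose a locally finite open cover $(V_i)_{i\in I}$ with $\cl V_i\subset U_i$, and make it Real by replacing $V_i$ with $V_i\cup\tau(V_{\bar i})$. Only countably many $V_i$ are non-empty.
\end{itemize}

For a Real abelian group $S$, the groups $\HR^n(\cG_\bullet,S)$ are defined as follows (\cite[\S4]{Tu06}, \cite[\S2]{MouCoh}). Choose a cover of each space $\cG_n$ of the nerve. A simplex is \emph{labelled} if each of its faces, itself included, is given the index of a member of the relevant cover containing that face. An $n$-cochain is a continuous Real $S$-valued function on labelled $n$-simplices, and $\partial$ is the alternating sum over faces. One takes cohomology and passes to the limit over refinements. In particular, a class is zero when it becomes a coboundary on some refinement.

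Let $Y\to X$ and $W\to\cG$ be the covers in degrees $0$ and $1$, and put
\[
\Ga:=\{(y,g,y')\in Y\times\cG\times Y\mid y\mapsto r(g),\ y'\mapsto s(g)\},\qquad E:=\Ga\times_\cG W.
\]
Then $\Ga$ is a Real groupoid with unit space $Y$. An \emph{edge} $a\in E$ is an arrow $|a|\in\Ga$ together with a label; functions on $\Ga$, such as $r$ and $s$, are also applied to edges. A \emph{triangle} is a triple of edges $(a,b,e)$ with $|a||b|=|e|$. A \emph{tetrahedron} is a family of edges $(e_{ij})_{0\le i<j\le3}$ such that all the $(e_{ij},e_{jk},e_{ik})$ are triangles.

An $n$-cocycle does not depend on the label of the $n$-dimensional face. Indeed, every labelled $n$-simplex is a face of a labelled $(n+1)$-simplex, and that label occurs in just one term of the cocycle identity. This leads to the following description, in which all functions are continuous and Real.
\begin{itemize}
\item $\HR^0(\cG_\bullet,S)$ consists of the $\cG$-invariant functions $X\to S$.
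\item A $\ZZ_2$-valued $1$-cocycle is a homomorphism $\delta:\Ga\to\ZZ_2$. The coboundaries are $\partial f=f\circ r+f\circ s$, with $f:Y\to\ZZ_2$.
\item An $\uc$-valued $2$-cocycle is a function $c$ on triangles such that, on every tetrahedron,
\begin{equation}\label{eq:cocycle}
c_{012}\,c_{023}=c_{123}\,c_{013},\qquad\text{where } c_{ijk}:=c(e_{ij},e_{jk},e_{ik}).
\end{equation}
The coboundaries are $\partial\beta(a,b,e)=\beta(a)\beta(b)\beta(e)^{-1}$, with $\beta:E\to\uc$.
\end{itemize}
The group $\sD(\cG)$ is the set $\HR^1(\cG_\bullet,\ZZ_2)\times\HR^2(\cG_\bullet,\uc)$ with the law
\[
(\delta,c)+(\delta',c'):=(\delta+\delta',(-1)^{\delta\smile\delta'}cc'),\qquad (\delta\smile\delta')(a,b,e):=\delta(a)\delta'(b).
\]

\section{Rg Dixmier-Douady bundles and their types}\label{sec:bundles}

We now recall from~\cite{Mou} the objects to be classified.

\begin{df}
A \emph{Rg D-D bundle} over $\cG$ is a locally trivial bundle $\cA\to X$ of graded $C^\ast$-algebras, with a continuous Real structure covering $\tau$ and a continuous action $\alpha$ of $\cG$ by graded isomorphisms such that $\overline{\alpha_g(T)}=\alpha_{\bar g}(\bar T)$. Each fibre is required to be isomorphic to $\cK(H)$ (\emph{parity} $0$) or to $\cK(H)\hat\otimes\Cl_1$ (\emph{parity} $1$), for a non-zero graded Hilbert space $H$.
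\end{df}

Morita equivalence is implemented by bundles of imprimitivity bimodules with compatible gradings, Real structures and $\cG$-actions. These can be composed and tensored (compare~\cite[\S3]{KMRW}), so the classes $[\cA]$ form a commutative monoid $\wRBr(\cG)$ under $\hat\otimes$, with zero $[X\times\CC]$. The existence of inverses will come out of the proof.

By definition, $[\cA]=0$ means that $\cA=\cK(\cE)$ for a Rg Hilbert $\cG$-bundle $\cE$. More precisely, $\cA$ acts continuously on $\cE$, compatibly with all the structures, and the action identifies each $\cA_x$ with $\cK(\cE_x)$. It does not matter below whether $\cE$ is required to be locally trivial. We only use that it has a continuous section through each vector~\cite[Appendix C]{FD}, and the $\cE$ that we produce are locally trivial. Note that $[\cA\hat\otimes\wK_0]=[\cA]$.

For $n\in\HR^0(\cG_\bullet,\ZZ_8)$, let $\cC_n$ be the bundle that is a product with fibre $\wK_p$ over $\{n=p\}$, with $\cG$ acting trivially on the fibre. Then
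\begin{equation}\label{eq:clifford}
\cC_n\hat\otimes\cC_m\cong\cC_{n+m},\qquad [\cC_0]=0.
\end{equation}

\begin{df}
A bundle $\cA$ is \emph{of type $n$} if $\cA\hat\otimes\wK_0$ and $\cC_n$ become isomorphic as Rg bundles, the actions being ignored, when pulled back to some cover of $X$. We write $\wRBr_n(\cG)\subset\wRBr(\cG)$ for the set of classes of such bundles, and
\[
\wRBr_\ast(\cG):=\{(n,A)\mid n\in\HR^0(\cG_\bullet,\ZZ_8),\ A\in\wRBr_n(\cG)\},
\]
with componentwise addition.
\end{df}

Thus the type is recorded in $\wRBr_\ast(\cG)$, as it is in the sum over types of~\cite[\S4]{Mou} and explicitly in~\cite[\S4]{MouTw}. This cannot be avoided (Remark~\ref{rem:type}).

Classes of type $0$ will always be represented by bundles that admit a \emph{trivialisation}. By this we mean a cover $Y\to X$ and a continuous family of graded isomorphisms $h_y:\cA_x\to\wK_0$, for $y\mapsto x$, such that $h_{\bar y}(\bar T)=\overline{h_y(T)}$. A trivialisation defines a continuous Real homomorphism into the group of graded automorphisms,
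\[
\rho:\Ga\to\Aut^{(0)}(\wK_0),\qquad \rho(y,g,y'):=h_y\,\alpha_g\,h_{y'}^{-1}.
\]
Conversely, every such $\rho$ comes from a trivialised bundle by the usual \emph{gluing}. One takes the quotient of $Y\times\wK_0$ by $(y',T)\sim(y,\rho(y,x,y')T)$, for $y,y'\mapsto x$, and puts
\[
g\cdot[y',T]:=[y,\rho(y,g,y')T],\qquad \overline{[y,T]}:=[\bar y,\bar T].
\]
In the same way, a continuous Real homomorphism from $\Ga$ to the even unitaries of $\wH$ gives a Rg Hilbert $\cG$-bundle.

\section{The class of a bundle of type 0}\label{sec:class}

The aim of this section is to lift $\rho$ to unitaries and to study the resulting obstruction. We start with the local problem.

\begin{lem}\label{lem:local}
Let $\cE$ be a Rg Hilbert bundle over a locally compact Hausdorff Real space $Z$. Let $\pi_z:\wK_0\to\cK(\cE_z)$ be a Real family of graded isomorphisms defining a continuous action on $\cE$. Then each $z_0\in Z$ has an invariant open neighbourhood on which $\pi_z=\Ad w_z$, for a strongly continuous Real family of homogeneous unitaries $w_z:\wH\to\cE_z$.
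\end{lem}

\begin{proof}
Let $p$ be the projection onto a Real even unit vector $\omega\in\wH$. The line $\pi_{z_0}(p)\cE_{z_0}$ is homogeneous, say of degree $k$. Choose a continuous section $\xi$ of degree $k$ with $\pi(p)\xi=\xi$ and $\xi(z_0)\ne0$. One of the Real sections $\xi+\bar\xi$ and $i(\xi-\bar\xi)$ is non-zero at $z_0$. Normalise it on the invariant open set where it does not vanish, call the result $\eta$, and put
\[
w_z(T\omega):=\pi_z(T)\eta(z),\qquad T\in\wK_0.
\]
Since $pT^\ast Tp=\|T\omega\|^2p$, this defines an isometry. It intertwines $T$ with $\pi_z(T)$, so it is onto by irreducibility. The formula shows that $w$ is strongly continuous, Real and of degree $k$.
\end{proof}

\begin{lem}\label{lem:chart}
Let $h$ be a trivialisation of $\cA$ over $Y$. After shrinking $Y$, there are a cover $W\to\cG$ and a continuous Real map $u:E\to\wU$ with $\Ad u_a=\rho(|a|)$.
\end{lem}

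\begin{proof}
Let $(V_i)$ be a shrinking of $Y$. Then $\rho$ is defined on the Real space
\[
Z:=\coprod_{i,j}r^{-1}(\cl V_i)\cap s^{-1}(\cl V_j).
\]
By local finiteness, the projection $q:Z\to\cG$ is closed and has finite fibres. Given $g\in\cG$, the finitely many $\tau$-orbits in $q^{-1}\{g,\bar g\}$ have disjoint invariant open neighbourhoods. By Lemma~\ref{lem:local} we can choose these so that $\rho$ has a continuous Real lift to $\wU$ on their union $N$. The set $W_g:=\cG\setminus q(Z\setminus N)$ is open and invariant, contains $g$, and satisfies $q^{-1}(W_g)\subset N$. Take $W:=\coprod_gW_g$.
\end{proof}

We call such a pair $(h,u)$ a \emph{chart} of $\cA$. Unitaries inducing the same automorphism differ by a scalar, so a chart determines continuous Real functions $\delta$ and $c$ by
\begin{equation}\label{eq:class}
\delta(a)=\deg u_a,\qquad u_au_b=c(a,b,e)\,u_e .
\end{equation}
Clearly $\delta$ is a homomorphism on $\Ga$. Evaluating $u_{e_{01}}u_{e_{12}}u_{e_{23}}$ in two ways gives~\eqref{eq:cocycle}. Let $DD(\cA)\in\sD(\cG)$ be the class of $(\delta,c)$.

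\begin{pro}\label{pro:class}
Let $\cA$ and $\cA'$ admit trivialisations. Then
\begin{itemize}
\item[(a)] $DD(\cA)$ does not depend on the chart;
\item[(b)] $DD(\cA\hat\otimes\cA')=DD(\cA)+DD(\cA')$;
\item[(c)] $DD(\cA)=0$ if and only if $[\cA]=0$.
\end{itemize}
\end{pro}

\begin{proof}
(a) Pull two charts $(h,u)$ and $(h',u')$ back to a common refinement. By Lemma~\ref{lem:local}, after cutting $Y$ we have $h'_yh_y^{-1}=\Ad w_y$ for a continuous Real map $w:Y\to\wU$. Hence there is a continuous Real function $\beta:E\to\uc$ with
\begin{equation}\label{eq:change}
u'_a=\beta(a)\,w_{r(a)}u_aw_{s(a)}^\ast .
\end{equation}
It follows that $\delta'=\delta+\partial(\deg w)$ and $c'=c\,\partial\beta$.

(b) Take charts of $\cA$ and $\cA'$ on the same covers. Identify $\wK_0\hat\otimes\wK_0$ with $\cK(\wH\otimes\wH)$ by $T\hat\otimes T'\mapsto T\epsilon^{\deg T'}\otimes T'$, and $\wH\otimes\wH$ with $\wH$ by a Real even unitary. Put
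\[
u''_a:=u_a\otimes u'_a\epsilon^{\delta(a)}.
\]
On conjugating $T\epsilon^{\deg T'}\otimes T'$ by $u_a''$, the sign $(-1)^{\delta(a)\deg T'}$ appears once in each factor. So $u''_a$ implements $\Ad u_a\hat\otimes\Ad u'_a$, and $(h\hat\otimes h',u'')$ is a chart of $\cA\hat\otimes\cA'$. We have $\deg u''=\delta+\delta'$, and moving $\epsilon^{\delta(a)}$ past $u'_b$ gives
\[
u''_au''_b=(-1)^{\delta(a)\delta'(b)}\,c(a,b,e)\,c'(a,b,e)\,u''_e .
\]

(c) Suppose that $\cA=\cK(\cE)$, and let $V$ be the action of $\cG$ on $\cE$. By Lemma~\ref{lem:local}, after cutting $Y$ we have $h_y^{-1}=\Ad w_y$ with $w_y:\wH\to\cE_x$. Then $u(y,g,y'):=w_y^\ast V_gw_{y'}$ is a Real homomorphism lifting $\rho$, and it has continuous matrix coefficients. For this chart $c=1$ and $\delta=\partial(\deg w)$.

Conversely, suppose that $DD(\cA)=0$. After refinement, $\delta=\partial f$ and $c\,\partial\beta=1$ for some $f$ and $\beta$. Put $w_y:=F^{f(y)}$ and $h'_y:=\Ad w_y\circ h_y$, and define $u'$ by~\eqref{eq:change}. In this chart every $u'_a$ is even, and $u'_au'_b=u'_e$ on every triangle. In particular $u'_e$ does not depend on the label of $e$, so $u'$ is a continuous Real homomorphism on $\Ga$. Gluing gives a Rg Hilbert $\cG$-bundle $\cE$ with $\cA=\cK(\cE)$.
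\end{proof}

\section{Construction of a bundle with given class}\label{sec:construction}

We are going to solve~\eqref{eq:class} for $u$, given $\delta$ and $c$. The solution will first act on a varying family of Hilbert spaces, and the next lemma will make that family constant. Let $(\omega_j)_{j\ge0}$ be the standard basis of $\ell^2$.

\begin{lem}\label{lem:frame}
Let $(H_y)$ be Hilbert spaces indexed by a Real space, with mutually inverse anti-unitaries $H_y\to H_{\bar y}$. Let $\xi_1,\xi_2,\dots$ be Real sections that are total in each $H_y$ and have continuous inner products. Assume that one of them, $\eta$, vanishes nowhere. Then there are Real sections forming an orthonormal basis of each $H_y\otimes\ell^2$, each of which is a finite combination of the $\xi_k\otimes\omega_j$ with continuous coefficients.
\end{lem}

\begin{proof}
Choose a sequence $(k_n,j_n)_{n\ge1}$, with $j_n<n$, in which every pair $(k,j)$ occurs infinitely often. Put
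\[
\zeta_n:=\xi_{k_n}\otimes\omega_{j_n}+\tfrac1n\,\eta\otimes\omega_n.
\]
In each fibre these vectors are linearly independent, because $\zeta_n$ is the first to involve $\omega_n$. They are total, because each $\xi_k\otimes\omega_j$ is the limit of a subsequence. Now apply the Gram--Schmidt process. Its coefficients are continuous, and it commutes with anti-unitaries.
\end{proof}

\begin{pro}\label{pro:onto}
Every element of $\sD(\cG)$ is of the form $DD(\cA)$.
\end{pro}

\begin{proof}
Represent the element by cocycles $(\delta,c)$ on covers $Y$ and $W$. After shrinking $Y$, the groupoid $\Ga$ is second-countable.

\emph{Step 1: a line bundle.} Call a complex function $\xi$ on the edges over a subset of $\Ga$ \emph{admissible} if $c(a,b,e)\xi(b)$ never depends on the label of $b$. In other words, whenever $|b'|=|b|$,
\[
\xi(b')=\theta(b',b)\,\xi(b),\qquad\text{where }\theta(b',b):=\frac{c(a,b,e)}{c(a,b',e)}.
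\]
This ratio does not depend on $(a,e)$. Indeed, by~\eqref{eq:cocycle} the quantity $c_{012}/c_{123}=c_{013}/c_{023}$ does not involve the label of $e_{12}$, so the ratio equals $c(b,e_{23},e_{13})/c(b',e_{23},e_{13})$ for any fixed triangle $(b,e_{23},e_{13})$. Taking $e=b$, and $a$ over a unit with a locally constant label, we see that $\theta$ is defined and continuous on $E\times_\Ga E$. Plainly $\theta(b'',b')\theta(b',b)=\theta(b'',b)$. So the admissible functions are the sections of a Hermitian line bundle $L\to\Ga$ with transition function $\theta$. Since $c$ is Real, $\xi\mapsto\bar\xi$ is a Real structure on $L$.

\emph{Step 2: the regular representation.} The groupoid $\Ga$ has the Real Haar system
\[
\int\psi\,d\nu^y:=\int\sum_{y'\mapsto s(g)}\psi(y,g,y')\,d\mu^x(g),\qquad y\mapsto x.
\]
Let $H_y:=L^2(\Ga^y,\nu^y;L)$, which is non-zero. For an edge $a$ and a section $\xi$ of $L$ over $\Ga^{s(a)}$, define a function on the edges over $\Ga^{r(a)}$ by
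\[
(v_a\xi)(e):=c(a,b,e)\,\xi(b),\qquad |b|=|a|^{-1}|e|.
\]
Admissibility says precisely that this is well defined. On a tetrahedron, multiplying~\eqref{eq:cocycle} by $\xi(e_{23})$ gives
\[
c_{013}\,(v_{e_{12}}\xi)(e_{13})=c_{012}\,(v_{e_{02}}\xi)(e_{03}).
\]
The right side does not involve the label of $e_{13}$, so $v_{e_{12}}\xi$ is admissible. The left side is then $(v_{e_{01}}v_{e_{12}}\xi)(e_{03})$, which proves that
\begin{equation}\label{eq:regular}
v_av_b=c(a,b,e)\,v_e .
\end{equation}
Up to a phase, $v_a$ is left translation by $|a|$. Hence it is a unitary $H_{s(a)}\to H_{r(a)}$. Moreover $v_{\bar a}\bar\xi=\overline{v_a\xi}$.

For $\xi,\xi'\in C_c(\Ga;L)$, the coefficient $\langle\xi',v_a\xi\rangle$ is continuous in $a$. Indeed, it equals $\int\psi(a,\gamma)\,d\nu^{r(a)}(\gamma)$, where $\psi(a,|e|):=\overline{\xi'(e)}\,c(a,b,e)\,\xi(b)$. This function is continuous on the closed subset $\{r(a)=r(\gamma)\}$ of $E\times\Ga$, and vanishes for $\gamma$ outside the support of $\xi'$. By the theorems of Tietze and Stone--Weierstrass it is, locally in $a$, a uniform limit of finite sums of continuous products $\psi_1(a)\psi_2(\gamma)$ supported in a fixed compact set. For these, continuity is an axiom of Haar systems.

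\emph{Step 3: gluing.} By second countability there is a sequence $\xi_k\in C_c(\Ga;L)$ that is total in every $H_y$. Passing to real and imaginary parts, we may take it to be Real. The invariant open sets $O_k:=\{y\mid\xi_k\ne0\text{ in }H_y\}$ cover $Y$. Cut $Y$ along them, and pull back $H$, $v$, $\delta$ and $c$. Lemma~\ref{lem:frame}, applied on each $O_k$, identifies every $H_y\otimes\ell^2$ with $\ell^2$. This turns $a\mapsto v_a\otimes1$ into a Real map $v':E\to\mathrm U(\ell^2)$, which has continuous matrix coefficients by Step 2. Put
\[
u_a:=(v'_a\otimes1_{\CC^2})\,F^{\delta(a)}\in\wU.
\]
Then $u$ is continuous and Real, and it satisfies~\eqref{eq:class} by~\eqref{eq:regular}. Consequently $\Ad u_e$ depends only on $|e|$ and defines a continuous Real homomorphism $\Ga\to\Aut^{(0)}(\wK_0)$. The bundle obtained by gluing has class $(\delta,c)$.
\end{proof}

\section{The isomorphism theorem}\label{sec:main}

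Before stating the theorem we identify the coefficient group in~\eqref{eq:first}. In~\cite[\S4]{Mou}, $\InvK$ is the group of stable isomorphism classes of triples $(K,K^-,\mathbf t)$, where $K$ is a graded elementary $C^\ast$-algebra and $\mathbf t:K\to K^-$ is a conjugate-linear graded isomorphism. An isomorphism of triples is a pair of graded isomorphisms $(\varphi,\varphi^-)$ with $\varphi^-\mathbf t=\mathbf t'\varphi$. Any graded isomorphism $\varphi:K\to K'$ extends to such a pair, by $\varphi^-:=\mathbf t'\varphi\,\mathbf t^{-1}$. So the stable class of a triple is just the parity of $K$, and
\[
\InvK=\ZZ_2.
\]

When all Real covers are allowed, we have the \emph{double cover} $X\times\{0,1\}$, with involution $(x,i)\mapsto(\bar x,1-i)$. Let $\kappa\in\HR^1(\cG_\bullet,\ZZ_2)$ be the class of the cocycle $(i,g,j)\mapsto i+j$ on this cover.

\begin{thm}\label{thm:main}
Let $\cG\rightrightarrows X$ be a Real groupoid.
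\begin{itemize}
\item[(i)] In either convention, $DD$ induces an isomorphism $\wRBr_0(\cG)\cong\sD(\cG)$, and
\[
\wRBr_\ast(\cG)\cong\HR^0(\cG_\bullet,\ZZ_8)\oplus\left(\HR^1(\cG_\bullet,\ZZ_2)\ltimes\HR^2(\cG_\bullet,\uc)\right).
\]
\item[(ii)] With all Real covers, there is an isomorphism of groups
\[
\wRBr(\cG)\cong\HR^0(\cG_\bullet,\InvK)\times\left(\HR^1(\cG_\bullet,\ZZ_2)\ltimes\HR^2(\cG_\bullet,\uc)\right),
\]
where the first coordinate is the parity and the right side has the law
\[
(t,z)+(t',z')=\bigl(t+t',\ z+z'+(tt'\kappa,1)\bigr).
\]
\item[(iii)] The parity homomorphism in \textup{(ii)} splits if and only if $\kappa=0$. This happens if and only if $X=X_0\sqcup\tau(X_0)$ for an open $\cG$-invariant set $X_0$.
\end{itemize}
\end{thm}

\begin{proof}
(i) Given $\cA$ of type $0$, Proposition~\ref{pro:onto} provides $\cA'$ with $DD(\cA')=-DD(\cA)$. Then $[\cA]+[\cA']=0$ by Proposition~\ref{pro:class}, so $\wRBr_0(\cG)$ is a group. For $\cB$ of type $0$, the same proposition gives
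\[
[\cB]=[\cA]\iff[\cB\hat\otimes\cA']=0\iff DD(\cB)=DD(\cA).
\]
Thus $DD$ is well defined and injective on Morita classes, and we have seen that it is additive and onto. By~\eqref{eq:clifford}, the map $(n,A)\mapsto(n,A+[\cC_{-n}])$ is an isomorphism from $\wRBr_\ast(\cG)$ onto $\HR^0(\cG_\bullet,\ZZ_8)\oplus\wRBr_0(\cG)$.

(ii) The parity of a bundle is an element of $\HR^0(\cG_\bullet,\ZZ_2)$, and it is additive. It is Morita invariant, since a fibre has parity $0$ exactly when it is a simple algebra. If $\cA$ has parity $0$, it has type $0$. To see this, trivialise $\cA\hat\otimes\wK_0$ as a graded complex bundle over an open cover $(U_i)$, adjoin the sets $\tau(U_i)$ with new indices, and \emph{define} $h_{\bar y}(T):=\overline{h_y(\bar T)}$ on them.

Regard a parity $t$ as a function with values in $\{0,1\}$. By the above and~\eqref{eq:clifford}, a class of parity $t$ is uniquely of the form $[\cC_t]+A$ with $A\in\wRBr_0(\cG)$. Sending it to $(t,DD(A))$ gives a bijection. Since
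\[
[\cC_t]+[\cC_{t'}]=[\cC_{(t+t')\bmod2}]+[\cC_{2tt'}],
\]
it remains to show that $DD([\cC_{2t}])=(t\kappa,1)$ for every $t$.

Represent the generators of $\Cl_2$ on $\wH$ by $F$ and $iF\epsilon$. Both are fixed by $T\mapsto F\bar TF$, so $\cK(\ell^2)\otimes\Cl_2$ is $\wK_0$ with this Real structure. Hence $\cC_{2t}$ is Morita equivalent to $X\times\wK_0$ with the trivial action and the Real structure $(x,T)\mapsto(\bar x,F^{t(x)}\bar TF^{t(x)})$. On the double cover this bundle has the chart
\[
h_{(x,i)}=\Ad F^{\,i\,t(x)},\qquad u(i,g,j)=F^{(i+j)\,t(r(g))},
\]
for which $\delta=t\kappa$ and $c=1$.

(iii) If $\kappa=0$, the extra term in the law vanishes. Conversely, a splitting provides an element $(1,z)$ of order two, so that $2z+(\kappa,1)=0$. The first component of $2z$ is zero, whence $\kappa=0$. Finally, $i+j=\partial f$ on a refinement of the double cover if and only if $i+f$ descends to a $\cG$-invariant function $\chi:X\to\ZZ_2$. The cochain $f$ is continuous and Real if and only if $\chi$ is continuous and $\chi(\bar x)=\chi(x)+1$. Such functions $\chi$ are the characteristic functions of the sets $X_0$ in the statement.
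\end{proof}

\section{Examples: points, groups and trivial involutions}\label{sec:examples}

In this section only, we use Wall's theorem that $\wRBr(\ast)$ is cyclic of order $8$, generated by $\Cl_1$ (\cite{Wall}; see~\cite[Appendix A]{Mou} for the $C^\ast$-algebraic form). Let $\mathbf S^{0,1}$ be the space $\{\pm1\}$ with its two points exchanged.

\begin{pro}\label{pro:counter}
In either convention, there is no Real abelian group $S$ such that $\wRBr(\cG)\cong\HR^0(\cG_\bullet,S)\oplus\sD(\cG)$ both for $\cG=\mathbf S^{0,1}$ and for $\cG=\ast$.
\end{pro}

\begin{proof}
A Rg bundle over $\mathbf S^{0,1}$ amounts to its graded complex fibre at $+1$. Therefore $\wRBr(\mathbf S^{0,1})=\ZZ_2$, and $\sD(\mathbf S^{0,1})\cong\wRBr_0(\mathbf S^{0,1})=0$. As $\HR^0(\mathbf S^{0,1},S)\cong S$, we would have $S=\ZZ_2$, necessarily with the trivial involution. Then $\HR^0(\ast,S)=\ZZ_2$ would be a direct summand of $\wRBr(\ast)=\ZZ_8$, which is impossible.
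\end{proof}

\begin{rem}\label{rem:type}
The step of~\cite{Mou} that fails is the splitting of the type map in \S4 there: it uses a Real structure on a model fibre, and this is not determined by a class in $\InvK$. Note also that $\wRBr_\ast(\mathbf S^{0,1})=\ZZ_8$ does not embed in $\wRBr(\mathbf S^{0,1})$. So~\eqref{eq:second} would fail as well if the type were not recorded.
\end{rem}

The applications made in~\cite[\S8 and Corollary 9.2]{Mou} concern two cases in which $\wRBr(\cG)$ does decompose, with coefficients in $\ZZ_8$.

\begin{cor}
Suppose that $\cG$ is a Real group, or that its involution is trivial. Then, with invariant covers,
\[
\wRBr(\cG)\cong\wRBr_\ast(\cG)\cong\HR^0(\cG_\bullet,\ZZ_8)\oplus\sD(\cG).
\]
For a trivial involution this is the Donovan--Karoubi formula
\[
\wRBr(\cG)\cong\check H^0(\cG_\bullet,\ZZ_8)\oplus\left(\check H^1(\cG_\bullet,\ZZ_2)\ltimes\check H^2(\cG_\bullet,\ZZ_2)\right).
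\]
\end{cor}

\begin{proof}
Each fibre $\cA_x$ is a Rg algebra and has a class $n(x)\in\wRBr(\ast)=\ZZ_8$. In both cases the function $n$ is $\cG$-invariant. It depends only on $[\cA]$, and it is the only possible type of $\cA$. We must check that it is a type.

Fix $x$ and put $\cB:=\cA\hat\otimes\wK_{-n(x)}$. The fibre $\cB_x$ is Morita trivial, so it contains a Real even projection of rank one. Functional calculus extends this to a section $p$ of such projections near $x$, and there $\cB=\cK(\cB p)$. Both homogeneous parts of $\cB p\otimes\wH$ are copies of $\cB p\otimes\ell^2$, which Lemma~\ref{lem:frame} trivialises, with $\eta=p$. So near $x$ the Rg bundle $\cB\hat\otimes\wK_0$ is a product with fibre $\wK_0$, and hence $\cA\hat\otimes\wK_0$ is a product with fibre $\wK_{n(x)}$. Thus $n$ is locally constant and $\cA$ is of type $n$.

Now apply Theorem~\ref{thm:main}(i). For a trivial involution, the Real $\uc$-valued cochains on invariant covers are those with values in $\{\pm1\}$.
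\end{proof}

\end{document}
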